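\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vj}{{\bf j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\frob}{\operatorname{Frob}}

\title[Gaps in value sets of polynomials]{Long gaps and local spacing
statistics for value sets of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an integer polynomial that is not of the form $g^m+c$, and
let $q$ be any square free integer. We show that for almost all $a$
modulo $q$, the values of $af$ are equidistributed in \emph{every}
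interval of length $q^\eps$. We deduce that all moments of the
normalized gaps between the values are bounded, and that they tend to
the Poisson moments as the mean gap grows. These are analogues, for
almost all dilations, of Vinogradov's conjecture on gaps between
quadratic residues and of the Montgomery--Vaughan theorem on reduced
residues. For Morse polynomials we also obtain Poisson spacings in
every interval of length $q^\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $f\in\Z[x]$ of degree $n\ge2$. For square free $q$, let $\Omega_q$
be the set of values of $f$ modulo $q$, and let $s_q=q/|\Omega_q|$ be
the mean gap between them. We also regard $\Omega_q$ as a periodic
subset of $\Z$. This paper is concerned with the long gaps in such
sets, and with their statistics in short intervals.

The typical gap is well understood. Davenport \cite{D} treated the
squares modulo a prime. When $s_q\to\infty$, the gaps divided by $s_q$
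become Poissonian. This was proved by Kurlberg and Rudnick \cite{KR}
for squares, by Granville and Kurlberg \cite{GK} for Morse
polynomials\footnote{That is, polynomials with $n-1$ distinct critical
values.}, and by Kurlberg \cite{K} for all $f$.

The Poisson model predicts much more. There should be no gap of length
$q^\eps$, the same statistics should be seen in every interval of that
length, and every moment of the normalized gaps should be bounded. For
squares modulo a prime $p$, the first prediction is Vinogradov's
conjecture, towards which Burgess \cite{B} obtained the bound
$p^{1/4+\eps}$. For a general polynomial the known bound is of order
$\sqrt p$. For the reduced residues modulo $q$, the last prediction is
a conjecture of Erd\H os \cite{Er}, proved by Montgomery and Vaughan
\cite{MV}.

What can be proved for a typical polynomial? We establish these
predictions for almost all of the polynomials $af$, where
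$a\in(\Z/q\Z)^\times$. The value set of $af$ is $a\Omega_q$. Call $f$
a \emph{power} if $f=g^m+c$ with $g\in\C[x]$, $c\in\C$ and $m\ge2$.
Proportions of $a$ always refer to $(\Z/q\Z)^\times$, and intervals
are intervals of integers.

\begin{thm}\label{thm:short}
Suppose that $f$ is not a power, and let $\eps>0$. There is $\delta>0$
with the following property. If $q$ is square free and $H\ge q^\eps$,
then for all $a$ outside a set of proportion
$O_{f,\eps}(H^{-1+\eps})$, every interval $I$ with $|I|\ge H$
satisfies
$$
\sum_{y\in I}|\{x\in\Z/q\Z: af(x)\equiv y \bmod q\}|
=|I|\left(1+O_{f,\eps}(H^{-\delta})\right).
$$
\end{thm}

The exceptional set does not depend on $I$. Thus for almost all $a$
the longest gap in $a\Omega_q$ is $O(q^\eps)$.

For Morse polynomials we can determine the spacings inside each such
interval. Given $X\subset\R^{k-1}$, define the $k$-level correlation
on $I$ by
$$
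R_k(X,a,I):=\frac{s_q}{|I|}\sum_{\vh\in s_qX\cap\Z^{k-1}}
|\{y\in I: y,y+h_1,\dots,y+h_{k-1}\in a\Omega_q\}|.
$$

\begin{thm}\label{thm:local}
Let $f$ be a Morse polynomial of degree at least three, let $\eps>0$
and $k\ge2$. Let $X\subset\R^{k-1}$ be a bounded convex set on which
$0,x_1,\dots,x_{k-1}$ are distinct. There is $\delta>0$ such that for
square free $q$, and all $a$ outside a set of proportion
$O(s_q^{-\delta})$,
$$
R_k(X,a,I)=\vol(X)+O(s_q^{-\delta})
$$
for every interval $I$ with $|I|\ge q^\eps$. The constants depend only
on $f,\eps,k$ and $X$.
\end{thm}

By inclusion-exclusion \cite[Appendix A]{KR}, for almost all $a$ the
spacings in all these intervals become Poissonian as $s_q\to\infty$.

Our main result concerns the moments. Let $\Delta_1,\dots,
\Delta_{|\Omega_q|}$ be the gaps between consecutive elements of
$a\Omega_q$ over one period, and put
$$
M_\gamma(a,q):=\frac1{|\Omega_q|}\sum_i
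\left(\frac{\Delta_i}{s_q}\right)^\gamma.
$$

\begin{thm}\label{thm:moments}
Suppose that $f$ is not a power, and let $\gamma\ge1$.
\begin{enumerate}
\item For all square free $q$ and all $T\ge1$, the proportion of $a$
with $M_\gamma(a,q)>T$ is $O_{f,\gamma}(T^{-1/(4\gamma)})$.
\item For every $\eta>0$, the proportion of $a$ with
$|M_\gamma(a,q)-\Gamma(\gamma+1)|>\eta$ tends to zero as
$s_q\to\infty$.
\end{enumerate}
\end{thm}

Nothing is assumed about the sizes of the prime factors of $q$. In
particular, Theorem~\ref{thm:short} and Theorem~\ref{thm:moments}(1)
apply to primes.

\subsection{Some remarks on the hypotheses}
If $f(x)=x^m$ and $q$ is prime, there are at most $m$ different sets
$a\Omega_q$, so averaging over $a$ gains nothing. For $f(x)=x^2$,
either Theorem~\ref{thm:short} or Theorem~\ref{thm:moments}(1) would
contain Vinogradov's conjecture itself. We prove nothing about long
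gaps for powers (these include all quadratics), nor about a prescribed
dilation such as $a=1$.

The hypothesis on $f$ enters through ramification. If $f$ is not a
power, every nontrivial constituent of the permutation representation
on the roots of $f(x)-t$ is ramified at two finite points or more. Two
points determine an affine map. This gives square root cancellation in
a sum over \emph{both} the initial term and the difference of a
progression, which is just enough to control all initial terms at
once.

\subsection{Related results}
For squares, Aryan \cite{A} showed that the second moment is
$O\bigl(\log q\prod_{p|q}(1+p^{-1/2})\bigr)$, and noted that high
moments run into Vinogradov's conjecture. When all prime factors of
$q$ are small, intervals of length $q^\eps$ can be reached by the
$q$-analogue of van der Corput's method \cite{GR,WX}. For prime moduli
and general trace functions, see \cite{FKMRRS} for the range near
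$\sqrt p$.

Several ingredients of our proofs come from earlier work.
Stratifications of exponential sums are studied in \cite{FK}. The idea
of bounding the dimensions of the strata by moments over extension
fields is due to Xu \cite{X}. Two-dimensional sums of the shape in
Proposition~\ref{prop:strat} arise in the theory of bilinear forms
with trace functions \cite{KMS,FKMS}, and \cite{FKMS} applies Xu's
method to them under hypotheses on the monodromy group. Here we use a
hypothesis on ramification instead. That one large sum produces many
by translation is familiar from \cite{B}. Independence from disjoint
critical values, and the divisor expansion in
Proposition~\ref{prop:corr}, follow \cite{KR,GK,K}.

\section{Proof of Theorem~\ref{thm:short}}

We write $\E$ for an average. In $\E_t$ the variable runs over all
residues, and in $\E_a$ over the invertible ones. The letter $C$
denotes a constant that may change from line to line. Constants may
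depend on $f$ and on fixed parameters, but not on $p,q,a$ or $H$. We
write $H^{o(1)}$ for a quantity that is $O_\theta(H^\theta)$ for every
$\theta>0$, and $\omega(r)$ for the number of prime factors of $r$.

Since $y\in a\Omega_q$ if and only if $a^{-1}y\in\Omega_q$, we may
replace $a$ by $a^{-1}$ and study the values of $f$ along the
progressions $t+aj$, $1\le j\le H$. We do so from now on. Put
$$
Z_q(t):=|\{x\in\Z/q\Z:f(x)\equiv t\bmod q\}|=\prod_{p|q}Z_p(t).
$$

\subsection{Some remarks on ramification}
Let $R\subset\overline\Q$ be the set of critical values of $f$. Let
$\widetilde G$ and $G\trianglelefteq\widetilde G$ be the Galois groups
of $f(x)-t$ over $\Q(t)$ and $\overline\Q(t)$. For a sufficiently
divisible integer $M$, the splitting field defines an \'etale
$\widetilde G$-cover of $U=\A^1\setminus R$ over $\Z[1/M]$. Moreover,
for $p\nmid M$ the set $R$ reduces bijectively to a set
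$R_p\subset\overline\F_p$, and the reduced cover is tame, with
geometric Galois group $G$ and the same inertia groups
\cite[Exp.~XIII]{SGA1}. We take $M$ even and identify $\overline\Q_2$
with $\C$. Put $E_p:=R_p-R_p$, so that $0\in E_p$ and $|E_p|\le n^2$.
For $p|M$ put $E_p:=\{0\}$.

A representation $\rho$ of $\widetilde G$ defines a lisse sheaf of
weight zero on $U$. If $\F$ is a finite field of characteristic
$p\nmid M$, let $K_\rho(t)=\tr\rho(\frob_t)$ for $t\in U(\F)$, and
$K_\rho(t)=0$ for the other $t\in\F$. We call $\rho$ \emph{good} if
every irreducible constituent of $\rho|_G$ is ramified at two or more
points of $R$. Subrepresentations and duals of good representations
are good.

\begin{lem}\label{lem:good}
Every nontrivial irreducible representation of $G$ is ramified at some
point of $R$. If $f$ is not a power, then the permutation
representation on the roots of $f(x)-t$ is $1\oplus\rho_0$ with
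$\rho_0$ good. If $f$ is Morse and $n\ge3$, every nontrivial
irreducible representation of $\widetilde G$ is good.
\end{lem}

\begin{proof}
The first assertion holds because $\C$ is simply connected. As $G$ is
transitive, $\rho_0|_G$ has no trivial constituent. A constituent
whose only finite ramification point is $c$ is a character, of order
$m\ge2$ say, cutting out the field $\overline\Q((t-c)^{1/m})$. By
Frobenius reciprocity it is trivial on the stabilizer of a root $x$.
Then $f(x)-c$ is an $m$-th power in $\overline\Q(x)$, and $f$ is a
power.

If $f$ is Morse, then $\widetilde G=G=S_n$, and the inertia group at
each of the $n-1\ge2$ critical values is generated by a transposition.
A representation that kills one transposition kills all of them, and
is trivial.
\end{proof}

\begin{lem}\label{lem:weil}
Let $\rho_1,\dots,\rho_k$ be representations of $\widetilde G$, and
let $A_1,\dots,A_k$ be invertible affine maps of $\F$. Suppose that
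each irreducible constituent of $\rho_1|_G$ is ramified at some
$c\in R_p$ such that $A_1^{-1}(c)\notin A_i^{-1}(R_p)$ for all
$i\ge2$. Then
$$
\sum_{x\in\F}\prod_{i=1}^kK_{\rho_i}(A_ix)\ll|\F|^{1/2}.
$$
\end{lem}

\begin{proof}
Each geometric constituent of the first sheaf is ramified at a point
where the other sheaves are lisse. It therefore does not occur in the
dual of their tensor product. Hence the full tensor product, which has
finite monodromy, has no geometric coinvariants. It is tame, of
bounded rank, and has boundedly many singularities, so the estimate
follows from the Riemann hypothesis for curves.
\end{proof}

\subsection{Complete sums}
Fix $u\ge1$. Let $p\nmid M$ and let $h_1,\dots,h_u\in\F_p$ be
distinct. A \emph{good product} is a function
$$
\Phi(t,a)=\prod_{l\in J}K_{\rho_l}(t+ah_l),
$$
where $\emptyset\ne J\subset\{1,\dots,u\}$ and the $\rho_l$ are good
irreducible representations of $\widetilde G$. Only $u=1$ is needed
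for Theorems~\ref{thm:short} and~\ref{thm:moments}. By the degree of a
variety we mean the sum of the degrees of its irreducible components.

\begin{prop}\label{prop:strat}
Let $m\ge1$ and $k=4m$, and let $\Phi_1,\dots,\Phi_k$ be good
products. There is a closed subvariety $V\subset\A^k_{\overline\F_p}$,
of dimension at most $k-m$ and degree $O(1)$, such that
$$
\sum_{t\in\F_p}\sum_{a\in\F_p^\times}\prod_{i=1}^k\Phi_i(t+aj_i,a)\ll p
$$
for all $\vj\in\F_p^k\setminus V$. The constants depend only on $f,m$
and $u$.
\end{prop}

\begin{proof}
For a finite extension $\F$ of $\F_p$, let $\mathcal A$ be the set of
$a\in\F^\times$ with $a(h_l-h_{l'})\notin E_p$ for all $l\ne l'$, and
put
$$
S_\F(\vj):=\sum_{t\in\F}\sum_{a\in\mathcal A}
\prod_{i=1}^k\Phi_i(t+aj_i,a).
$$
Only $O(1)$ values of $a$ are omitted, so it is enough to bound
$S_{\F_p}(\vj)$.

\emph{A moment bound.} We first show that
\begin{equation}\label{eq:dual}
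\sum_{\vj\in\F^k}|S_\F(\vj)|^{2m}\ll|\F|^{k+2m}.
\end{equation}
The left side is the sum of $T_1\cdots T_k$ over all tuples
$(t_v,a_v)_{v\le2m}$ in $(\F\times\mathcal A)^{2m}$, where
$$
T_i=\sum_{x\in\F}\ \prod_{v\le m}\Phi_i(t_v+a_vx,a_v)
\prod_{v>m}\overline{\Phi_i(t_v+a_vx,a_v)}.
$$
As a function of $x$, the factor with indices $v,l$ has its
singularities in
$$
B_{v,l}:=a_v^{-1}(R_p-t_v)-h_l.
$$
For fixed $v$ these sets are disjoint, since $a_v\in\mathcal A$. Call
a point of $B_{v,l}$ \emph{shared} if it lies in some $B_{v',l'}$ with
$v'\ne v$. Call the tuple \emph{linked} if for every $v$ there is an
$l$ such that $B_{v,l}$ has two shared points.

If the tuple is not linked, there is a $v$ for which each $B_{v,l}$
has at most one shared point. Our representations are good, so
Lemma~\ref{lem:weil} applies, with any factor of index $v$ placed
first. It gives $T_i\ll|\F|^{1/2}$ for every $i$. These tuples
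contribute $O(|\F|^{4m+k/2})=O(|\F|^{k+2m})$.

A linked tuple satisfies one of $O(1)$ systems of $4m$ equations
$$
\frac{c-t_v}{a_v}-h_l=\frac{c'-t_{v'}}{a_{v'}}-h_{l'},
\qquad v'\ne v,\quad c,c'\in R_p,
$$
in which each $v$ occurs on the left twice, with two different values
of $c$. After reversing the order of the indices if necessary, at
least $2m$ of the equations have $v'<v$. Choose the pairs $(t_v,a_v)$
in order. An equation with $v'<v$ places $(t_v,a_v)$ on a known line
$t+\beta a=c$, which leaves at most $|\F|$ choices. Two such equations
give distinct lines, and leave at most one choice. There are thus
$O(|\F|^{2m})$ linked tuples. Each contributes $O(|\F|^k)$, and
(\ref{eq:dual}) follows.

\emph{The strata.} Regard $\vj$ and $\vh=(h_1,\dots,h_u)$ as
variables. The conditions that $a\in\mathcal A$ and that all arguments
$t+a(j_i+h_l)$ occurring in the product lie in $U$ define an open
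subscheme of $\A^2\times\A^{k+u}$ over $\Z[1/M]$. On it, the product
is the trace function of a lisse sheaf $\mathcal G$ of weight zero.
There are only finitely many possibilities for $\mathcal G$. Let $\pi$
be the projection to $\A^{k+u}$. The sheaves
$\mathcal H^b=R^b\pi_!\mathcal G$, $0\le b\le4$, are constructible and
commute with base change, and the trace formula gives
$$
S_\F(\vj)=\sum_{b=0}^4(-1)^b\tr(\frob_\F|\mathcal H^b_{\vj,\vh}).
$$
Partition $\A^{k+u}_{\Z[1/M]}$ into finitely many locally closed
subschemes on which all the $\mathcal H^b$ are lisse. Take their
fibres over our given $p$ and $\vh$, and then the geometrically
irreducible components of these. This covers $\A^k_{\overline\F_p}$ by
$O(1)$ irreducible locally closed sets $Y$, whose closures have degree
$O(1)$, and on which the $\mathcal H^b$ are lisse of rank $O(1)$.

We use two theorems of Deligne \cite[3.3.1 and 3.4.1(ii)]{De}. The
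sheaf $\mathcal H^b$ is mixed with integer weights at most $b$, and a
lisse mixed sheaf has a filtration by lisse subsheaves whose graded
pieces are pure of distinct weights. Also $\mathcal H^4$ is pure of
weight $4$, since its stalks are Tate twists of coinvariants of
$\mathcal G$. Call $Y$ \emph{heavy} if a weight larger than $2$ occurs
on it, and let $V$ be the union of the closures of the heavy $Y$. Then
$S_{\F_p}(\vj)\ll p$ for $\vj\notin V$.

\emph{The dimension of a heavy stratum.} Let $Y$ be heavy. If
$\mathcal H^4\ne0$ on $Y$, put $\mathcal W=\mathcal H^4$ and $w=4$.
Otherwise let $\mathcal W$ be the piece of weight $w=3$ of
$\mathcal H^3$. For $\F$ containing a field of definition of $Y$, and
$\vj\in Y(\F)$,
$$
S_\F(\vj)=\pm\tr(\frob_\F|\mathcal W_\vj)+O(|\F|^{(w-1)/2}).
$$
For the rest of the proof $p$ and $\vh$ are fixed, and constants may
depend on them. Shrink $Y$ so that it is smooth. Since $\mathcal W$ is
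pure, the trace formula and Deligne's bound give
$$
\sum_{\vj\in Y(\F)}|\tr(\frob_\F|\mathcal W_\vj)|^2
=|\F|^{w+\dim Y}\left(\tr(\frob_\F|\mathcal C)+O(|\F|^{-1/2})\right),
$$
where $\mathcal C$ is the space of geometric coinvariants of
$\mathcal W\otimes\mathcal W^\vee$. This space is nonzero, and its
Frobenius eigenvalues have modulus one. For infinitely many $\F$ they
are all close to $1$. For those $\F$, H\"older's inequality and
$|Y(\F)|\ll|\F|^{\dim Y}$ yield
$$
\sum_{\vj\in Y(\F)}|S_\F(\vj)|^{2m}\gg|\F|^{3m+\dim Y}.
$$
Comparing with (\ref{eq:dual}), we get $\dim Y\le k-m$.
\end{proof}

\subsection{Short progressions}
Call a family of functions $\psi_p:\F_p\times\F_p^\times\to\R$
\emph{admissible} if $\psi_p=O(1)$ and if, for $p\nmid M$, the
function $\psi_p$ agrees outside $O(p)$ points with a linear
combination of good products with coefficients $O(1)$. The shifts
$h_l$ may depend on $p$, provided that their number is bounded. The
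estimates below depend on the family only through these bounds. For
square free $r$ put $\psi_r=\prod_{p|r}\psi_p$.

\begin{lem}\label{lem:moment}
Let $(\psi_p)$ be admissible, let $k=4m$, and let $r\le N^m$ be square
free. Then
$$
\E_{t,a}\Bigl(\frac1N\sum_{j=1}^N\psi_r(t+aj,a)\Bigr)^k
\ll\frac{C^{\omega(r)}}r.
$$
\end{lem}

\begin{proof}
By Proposition~\ref{prop:strat}, for each $p$ there is a variety $V_p$
of dimension at most $k-m$ and degree at most $D=O(1)$ such that
$$
\E_{t,a}\prod_{i=1}^k\psi_p(t+aj_i,a)\ll1/p
\quad\text{for $\vj\notin V_p$.}
$$
(For $p|M$ take $V_p=\emptyset$.) On $V_p$ the average is $O(1)$. By
the Chinese remainder theorem, the moment is at most
$$
\frac{C^{\omega(r)}}r\sum_{g|r}g\,\sigma(g),
$$
where $\sigma(g)$ is the proportion of $\vj\in[1,N]^k$ that reduce
into $V_p$ for all $p|g$. It suffices to show that
$\sigma(g)\ll C^{\omega(g)}/g$.

Let $\vj\in V_p$, and cut $V_p$ successively by the hyperplanes
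$x_1=j_1,\dots,x_k=j_k$. By B\'ezout's inequality all the sections
have degree at most $D$. They are nonempty, so there is a set $I_p$ of
$m$ steps at which the dimension does not drop. At such a step $i$,
the hyperplane $x_i=j_i$ contains a component of the previous section.
Hence $j_i$ is one of at most $D$ residues modulo $p$ determined by
$j_1,\dots,j_{i-1}$.

Fix the sets $I_p$ for $p|g$, in at most $2^{k\omega(g)}$ ways. Let
$g_i$ be the product of the $p|g$ with $i\in I_p$. Then
$g_1\cdots g_k=g^m$ and $g_i\le N^m$. Choosing $j_1,\dots,j_k$ in
order, we find that the corresponding proportion of $\vj$ is at most
$$
\prod_{i=1}^kD^{\omega(g_i)}\Bigl(\frac1{g_i}+\frac1N\Bigr)
\ll C^{\omega(g)}\prod_{i=1}^kg_i^{-1/m}=\frac{C^{\omega(g)}}g.
$$
\end{proof}

\begin{prop}\label{prop:sup}
Let $0<\eps<1$. There is $\delta>0$ with the following property. Let
$q$ be square free, let $H\ge q^\eps$, and let
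$$
\Psi(t,a)=\prod_{p|q}\bigl(\mu_p+\psi_p(t,a)\bigr),
$$
where $(\psi_p)$ is admissible and the $\mu_p$ are constants of size
$O(1)$. Then for all $a$ outside a set of proportion $O(H^{-1+\eps})$,
$$
\frac1{H'}\sum_{j=1}^{H'}\Psi(t+aj,a)=\E_{t'}\Psi(t',a)+O(H^{-\delta})
$$
for all $t$ and all integers $H'\ge H$.
\end{prop}

\begin{proof}
Put
$$
N=\lceil H^{1-\eps/2}\rceil,\quad m=\lceil2/\eps\rceil,\quad k=4m,
\quad\delta=\frac{\eps}{8(k+1)},\quad\eta=H^{-2\delta}.
$$
Then $q\le N^m$ and $C^{\omega(q)}=H^{o(1)}$. Expand $\Psi$ as a
combination of the $\psi_r$ with $r|q$. The number of terms, their
coefficients, and $L:=\max_{r|q}\|\psi_r\|_\infty\ge1$ are all
$H^{o(1)}$. It is therefore enough to treat each $\psi_r$, with error
$H^{-2\delta+o(1)}$ and exceptional proportion $H^{-1+3\eps/4+o(1)}$.

If $r\le N$, periodicity gives the error $O(LN/H)$ for every $a$.
Suppose that $r>N$, and let
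$$
F(t,a)=\frac1N\sum_{j=1}^N\psi_r(t+aj,a).
$$
Call $a$ exceptional if $|F(t,a)|>\eta$ for some $t$. Replacing $t$ by
$t+a$ changes $F$ by at most $2L/N$. Hence $|F(t+aj,a)|>\eta/2$ for
$0\le j\le\eta N/(4L)$, and these values of $t+aj$ are distinct modulo
$r$. If $\kappa$ is the proportion of exceptional $a$, then
Lemma~\ref{lem:moment} gives
$$
\kappa\cdot\frac{\eta N}{4Lr}\Bigl(\frac\eta2\Bigr)^k
\ll\frac{C^{\omega(r)}}r.
$$
The factor $r$ cancels, and $\kappa\le H^{-1+3\eps/4+o(1)}$.

For any other $a$, split $[1,H']$ into blocks of length $N$. This
shows that the average of $\psi_r(t+aj,a)$ is $O(\eta+LN/H)$. Taking
$H'$ divisible by $r$ gives the same bound for $\E_{t'}\psi_r(t',a)$.
\end{proof}

\subsection{Conclusion}
For $p\nmid M$ and $t\notin R_p$ we have $Z_p(t)=1+K_{\rho_0}(t)$. By
Lemma~\ref{lem:good}, the family $\psi_p(t,a)=Z_p(t)-1$ is admissible.
Since $\E_tZ_q(t)=1$, Theorem~\ref{thm:short} is the case $\Psi=Z_q$
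of Proposition~\ref{prop:sup}. \qed

\section{Proof of Theorem~\ref{thm:local}}

\subsection{Correlations over a full period}\label{sec:full}
Here $f$ is arbitrary. We need a form of the correlation estimates of
\cite{K} in which $a$ and the range of the shifts may vary.

Primes with $\Omega_p=\F_p$ have no effect on $a\Omega_q$ as a subset
of $\Z$. In this subsection and in Section~\ref{sec:moments} we remove
them from $q$, and we write $s=s_q$. For the remaining primes, Wan's
bound \cite{W} states that $|\Omega_p|\le p-(p-1)/n$. Thus $s_p$ is
bounded away from $1$, and clearly $s_p\ll1$. Hence
$\omega(q)\ll\log s$, and for fixed $\theta>0$,
\begin{equation}\label{eq:products}
C^{\omega(q)}\le s^{O(1)},\qquad
\prod_{p|q}(1+Cp^{-\theta})=s^{o(1)}.
\end{equation}

Put $\nu_q=s_q1_{\Omega_q}$, $\varphi_p=\nu_p-1$ and
$\varphi_r=\prod_{p|r}\varphi_p$. Then $\nu_q=\sum_{r|q}\varphi_r$,
and $\varphi_r$ has mean zero for $r>1$.

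For $p\nmid M$ and $t\notin R_p$, we have $t\in\Omega_p$ exactly when
$\frob_t$ fixes a root. Expand this class function in irreducible
characters of $\widetilde G$. Those that are trivial on $G$ contribute
a constant. The others have no $G$-invariants, so their trace
functions have mean $O(p^{-1/2})$. Since $\varphi_p$ has mean zero, it
is, outside $R_p$ and up to $O(p^{-1/2})$, a bounded linear
combination of the latter. Lemmas~\ref{lem:good} and~\ref{lem:weil}
now give
\begin{equation}\label{eq:isolated}
\E_t\prod_{i=1}^k\varphi_p(t+b_i)\ll p^{-1/2}
\quad\text{if $b_1-b_i\notin E_p$ for all $i\ge2$.}
\end{equation}
This holds trivially for $p|M$ as well.

For $\vh\in\Z^{k-1}$ put $h_0=0$, $\Delta(\vh)=\prod_{i<l}(h_i-h_l)$,
and
$$
\mathfrak S(\vh,a):=\E_t\prod_{i=0}^{k-1}\nu_q(t+ah_i)
=\prod_{p|q}\bigl(1+e_p(\vh,a)\bigr),
$$
where $1+e_p$ is the same average modulo $p$. We always have
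$e_p=O(1)$. If $p\nmid\Delta(\vh)$, then (\ref{eq:isolated}) applies
for all but $O(1)$ values of $a$ modulo $p$. Therefore
\begin{equation}\label{eq:ep}
\E_a|e_p(\vh,a)|\ll p^{-1/2}\quad\text{if $p\nmid\Delta(\vh)$.}
\end{equation}

\begin{prop}\label{prop:corr}
For each $k\ge2$ there is $\delta>0$ such that, for $H\ge s$,
$$
\E_a\sup_X\Bigl|\sum_{\substack{\vh\in X\cap\Z^{k-1}\\
\Delta(\vh)\ne0}}\bigl(\mathfrak S(\vh,a)-1\bigr)\Bigr|
\ll H^{k-1}s^{-\delta},
$$
where $X$ runs over the convex subsets of $[-H,H]^{k-1}$.
\end{prop}

\begin{proof}
Write $\mathfrak S-1=\sum_{d|q,\,d>1}e_d$ with $e_d=\prod_{p|d}e_p$,
and let $D=s^{1/4}$.

\emph{Small $d$.} For $d>1$, the sum of $e_d(\vh,a)$ over all $\vh$
modulo $d$ is zero. Tile $\R^{k-1}$ by cubes of side $d\le D$. Only
the cubes meeting the boundary of $X$ contribute, and they contain
$O(dH^{k-2})$ lattice points. There are $O(H^{k-2})$ points with
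$\Delta(\vh)=0$. Since $|e_d|\le C^{\omega(d)}\ll d$, the divisors
$d\le D$ contribute $O(D^3H^{k-2})=O(H^{k-1}s^{-1/4})$.

\emph{Large $d$.} Let $\theta=1/(2k^2)$. By (\ref{eq:products}) and
(\ref{eq:ep}),
$$
\E_a\sum_{d>D}|e_d|\le D^{-\theta}\prod_{p|q}
\bigl(1+p^\theta\E_a|e_p|\bigr)
\le D^{-\theta}s^{o(1)}\gcd(q,\Delta(\vh))^{2\theta}.
$$
The last factor is at most $\sum_{i<l}\gcd(q,h_i-h_l)^{1/2}$, and
$$
\sum_{0<|y|\le2H}\gcd(q,y)^{1/2}\le4H\sum_{g|q}g^{-1/2}=Hs^{o(1)}.
$$
Summing over all $\vh\in[-H,H]^{k-1}$ with $\Delta(\vh)\ne0$, we
obtain a contribution of at most $H^{k-1}s^{-\theta/4+o(1)}$.
\end{proof}

Apply this with $H$ a fixed multiple of $s$. For $X$ as in
Theorem~\ref{thm:local}, and a smaller $\delta$, Markov's inequality
gives
\begin{equation}\label{eq:full}
s^{1-k}\sum_{\vh\in sX\cap\Z^{k-1}}\mathfrak S(\vh,a)
=\vol(X)+O(s^{-\delta})
\end{equation}
outside a proportion $O(s^{-\delta})$ of $a$. The left side is the
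$k$-level correlation over a full period.

\subsection{Conclusion}
Now let $f$ be Morse with $n\ge3$. We may assume that $\eps\le1/2$.
For $\vh\in sX\cap\Z^{k-1}$, consider
$$
\Psi(t,a)=\prod_{i=0}^{k-1}1_{\Omega_q}(t+ah_i).
$$
In the factor at $p$, discard repetitions among the $h_i$ modulo $p$,
and expand each $1_{\Omega_p}$ in characters of $S_n$. By
Lemma~\ref{lem:good}, the factor has the form $\mu_p+\psi_p$ with
$(\psi_p)$ admissible, uniformly in $\vh$.

Apply Proposition~\ref{prop:sup} with $H=q^\eps$ to each of the
$O(s^{k-1})$ vectors $\vh$, and note that $s\le
C^{\omega(q)}=q^{o(1)}$. For some $\delta'>0$, and outside a
proportion $O(q^{-\delta'})$ of $a$, the correlation on every interval
of length at least $q^\eps$ differs by $O(q^{-\delta'})$ from the left
side of (\ref{eq:full}). As $s\le q$, Theorem~\ref{thm:local} follows.
\qed

\section{Proof of Theorem~\ref{thm:moments}}\label{sec:moments}

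We keep the conventions of Section~\ref{sec:full}, and assume that $f$
is not a power. Let $P_H(a)$ be the proportion of $t$ modulo $q$ for
which none of $t+a,\dots,t+Ha$ lies in $\Omega_q$. The theorem will be
deduced from the following tail bound.

\begin{prop}\label{prop:tail}
Fix an integer $A\ge1$. Let $H\ge s$ be an integer, and put
$\lambda=H/s$. Then $P_H(a)\le\lambda^{-A}$ for all $a$ outside a set
of proportion $O(\lambda^{-1/4})$.
\end{prop}

For fixed $B$ and $H\ge s$, Rankin's trick and (\ref{eq:products})
give
\begin{equation}\label{eq:few}
\sum_{r|q,\ r\le H^B}C^{\omega(r)}=H^{o(1)}.
\end{equation}

\subsection{The large divisors}

\begin{lem}\label{lem:large}
For each even $k$ there is $B\ge1$ with the following property. Let
$H\ge s$ and $q'|q$, and put $W=\sum_{r|q',\,r>H^B}\varphi_r$. Then
for all real $c_1,\dots,c_H$ with $|c_j|\le1$,
$$
\E_{t,a}\Bigl(\frac1H\sum_{j=1}^Hc_jW(t+aj)\Bigr)^k
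\le H^{o(1)}(s/H)^{k/2}.
$$
\end{lem}

\begin{proof}
We bound $|\E_{t,a}\prod_iW(t+aj_i)|$ on average over
$\vj\in[1,H]^k$.

Suppose first that some coordinate, say $j_1$, differs from all the
others. Expand the product into at most $2^{k\omega(q)}$ terms
$\prod_i\varphi_{r_i}(t+aj_i)$. The average of each term is a product
over $p|q'$ of factors of size $O(1)$. If $p|r_1$ and
$p\nmid\prod_{i\ge2}(j_1-j_i)$, then (\ref{eq:isolated}) applies for
all but $O(1)$ values of $a$ modulo $p$, and the factor is
$O(p^{-1/2})$. The total is therefore at most
$$
C^{\omega(q)}(H^k/H^B)^{1/2}.
$$
By (\ref{eq:products}), this is at most $H^{-k}$ if $B$ is large
enough.

Otherwise $\vj$ has $m\le k/2$ distinct coordinates. For given $m$,
the proportion of such $\vj$ is $O(H^{m-k})$. By (\ref{eq:few}) we
have $|W|\le\nu_{q'}+H^{o(1)}$, and also $\nu_{q'}\le s$. Bound $k-m$
of the factors by $sH^{o(1)}$, keeping one factor for each distinct
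coordinate. If $J$ is a set of distinct coordinates and $\Delta$ is
the product of their differences, then (\ref{eq:products}) and
(\ref{eq:ep}) give
$$
\E_{t,a}\prod_{j\in J}\nu_{q'}(t+aj)
\le s^{o(1)}C^{\omega(\Delta)}=H^{o(1)}.
$$
These $\vj$ thus contribute $H^{o(1)}(s/H)^{k-m}$, and $k-m\ge k/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tail}}
We may assume that $\lambda$ is large.

\emph{Short progressions.} Let $k=2A+2$, and let $\mathcal N$ be the
number of $j\in[1,H]$ with $t+aj\in\Omega_q$. To compute a factorial
moment of $\mathcal N$, fix the first index and apply
Proposition~\ref{prop:corr} to the differences from it. This gives,
for some $\delta>0$,
$$
\E_{t,a}\,\mathcal N(\mathcal N-1)\cdots(\mathcal N-m+1)
=\lambda^m\bigl(1+O(s^{-\delta})\bigr)\qquad(1\le m\le k).
$$
Hence $\E_{t,a}(\mathcal N-\lambda)^k$ differs by
$O(\lambda^ks^{-\delta})$ from the $k$-th central moment of a Poisson
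variable of mean $\lambda$. Put $c=\delta/k$. For $\lambda\le s^c$ the
moment is $O(\lambda^{k/2})$, so $\E_aP_H(a)\ll\lambda^{-A-1}$.
Markov's inequality completes this case.

\emph{Long progressions.} Now let $\lambda>s^c$, so that
$H^{o(1)}=\lambda^{o(1)}$. Theorem~\ref{thm:short} cannot be applied
modulo $q$, since $H$ may be smaller than any fixed power of $q$. We
apply it instead to divisors of $q$ that are chosen depending on $t$.

Let $k=2A+4$, let $B$ be given by Lemma~\ref{lem:large}, and put
$J=8(A+2)$. Let $\mathcal D$ be the set of $d|q$ with $d\le H^{BJ}$.
By (\ref{eq:few}), the quantities $|\mathcal D|$, $\|Z_d\|_\infty$ and
$\|\varphi_d\|_\infty$, for $d\in\mathcal D$, are all $H^{o(1)}$. For
$d\in\mathcal D$ and $r|(q/d)$, put
$$
F_{d,r}(t,a)=\frac1H\sum_{j=1}^HZ_d(t+aj)\varphi_r(t+aj).
$$
The function $Z_d\nu_{q/d}$ is supported on $\Omega_q$. So if the
progression misses $\Omega_q$, then
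\begin{equation}\label{eq:zero}
\sum_{r|(q/d)}F_{d,r}(t,a)=0\qquad\text{for every $d\in\mathcal D$.}
\end{equation}
We divide this sum into three ranges.

\emph{Small $r$.} Let $r\le H^{1/4}$, and split $j$ into classes
modulo $r$. Each class gives a progression with difference $ar$ and at
least $H^{1/2}$ terms, on which $\varphi_r$ is constant. Note that $r$
is invertible modulo $d$. Apply Theorem~\ref{thm:short} with modulus
$d$, length $H^{1/2}$ and $\eps=1/(2BJ)$. Outside a proportion
$O(H^{-1/3})$ of $a$, the average of $Z_d$ on every such progression
is $1+O(H^{-\delta_1})$, where $0<\delta_1\le1/2$ is fixed. As
$\varphi_r$ has period $r$, and mean zero if $r>1$, we get
$$
|F_{d,r}(t,a)-1_{r=1}|\le H^{-\delta_1+o(1)}.
$$
There are at most $|\mathcal D|^2$ pairs $d,r$. After discarding a
proportion $O(H^{-1/4})$ of $a$, we therefore have
\begin{equation}\label{eq:small}
\sum_{r\le H^{1/4}}F_{d,r}(t,a)\ge\frac23
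\qquad\text{for all $t$ and all $d\in\mathcal D$.}
\end{equation}

\emph{Large $r$.} Fix $t$ and $a$ modulo $d$, and apply
Lemma~\ref{lem:large} with $q'=q/d$ and
$c_j=Z_d(t+aj)/\|Z_d\|_\infty$. Summing over $d$, we find that
\begin{equation}\label{eq:large}
\Bigl|\sum_{r>H^B}F_{d,r}(t,a)\Bigr|\le\frac13
\qquad\text{for all $d\in\mathcal D$},
\end{equation}
except for a proportion $H^{o(1)}\lambda^{-A-2}\ll\lambda^{-A-1}$ of
the pairs $(t,a)$.

\emph{Intermediate $r$.} Let $H^{1/4}<r\le H^B$. Fix $a$, fix $t$
modulo $d$, and average over $t$ modulo $r$. By (\ref{eq:isolated}),
\begin{align*}
\E_{t\bmod r}F_{d,r}^2
&\le\frac{H^{o(1)}}{H^2}\sum_{j,j'\le H}\ \prod_{p|r}
\bigl(p^{-1/2}+1_{a(j-j')\in E_p}\bigr)\\
&\le H^{o(1)}\sum_{g|r}\Bigl(\frac gr\Bigr)^{1/2}
\Bigl(\frac1g+\frac1H\Bigr)\le H^{-1/8+o(1)}.
\end{align*}
Thus, whatever $a$ and $t$ modulo $d$ may be, the inequality
\begin{equation}\label{eq:middle}
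|F_{d,r}(t,a)|\ge\frac1{3|\mathcal D|}
\end{equation}
holds for a proportion at most $H^{-1/8+o(1)}$ of $t$ modulo $r$.

Suppose now that (\ref{eq:zero}), (\ref{eq:small}) and
(\ref{eq:large}) all hold. Then every $d\in\mathcal D$ has an
intermediate $r|(q/d)$ satisfying (\ref{eq:middle}). Start with
$d_0=1$, choose such an $r_1$, put $d_1=d_0r_1$, and continue. Since
$d_i\le H^{Bi}$, we can do this $J$ times. We obtain pairwise coprime
$r_1,\dots,r_J$ such that (\ref{eq:middle}) holds for each pair
$(d_{i-1},r_i)$.

There are at most $|\mathcal D|^J$ such chains. For a fixed chain and
fixed $a$, the $i$-th condition depends only on $t$ modulo $d_i$.
Choosing $t$ modulo $r_1,\dots,r_J$ in turn, we see that the
proportion of $t$ admitting some chain is at most
$$
|\mathcal D|^JH^{-J/8+o(1)}\ll H^{-A-1}.
$$

Altogether, the pairs $(t,a)$ for which $a$ was not discarded and the
progression misses $\Omega_q$ have proportion $O(\lambda^{-A-1})$.
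Markov's inequality completes the proof. \qed

\subsection{Conclusion}
With $a$ inverted as before, the gaps satisfy
$$
\sum_i\max(\Delta_i-H,0)=qP_H(a).
$$
The gaps in $(2H,4H]$ therefore contribute at most
$2(4H/s)^{\gamma-1}P_H(a)$ to $M_\gamma$. Given $\Lambda\ge1$, put
$H_i=2^i\lceil\Lambda s\rceil$. Since the gaps add up to $q$,
$$
M_\gamma\le(2H_0/s)^{\gamma-1}
+2\sum_{i\ge0}(4H_i/s)^{\gamma-1}P_{H_i}(a).
$$
Apply Proposition~\ref{prop:tail} with $A=\lceil\gamma\rceil$ to every
$H_i$. The exceptional proportions add up to $O(\Lambda^{-1/4})$, and
for all other $a$ we have $M_\gamma\ll\Lambda^{\gamma-1}$. Part (1) is
trivial for bounded $T$. For large $T$ it follows on taking
$\Lambda=T^{1/\gamma}$.

For part (2), regard $a$ as random and let $s\to\infty$. By
(\ref{eq:full}), each correlation over a full period tends in
probability to its Poisson value. By the inclusion-exclusion
inequalities of \cite[Appendix A]{KR}, the proportion of gaps with
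$\Delta_i\le xs$ then tends in probability to $1-e^{-x}$, for each
$x>0$. Hence, for fixed $K$,
$$
\frac1{|\Omega_q|}\sum_i\min(\Delta_i/s,K)^\gamma
\longrightarrow\int_0^\infty\min(x,K)^\gamma e^{-x}\,dx
$$
in probability. The left side differs from $M_\gamma$ by at most
$M_{\gamma+1}/K$. By part (1), this is at most $K^{-1/2}$ outside a
proportion $O(K^{-1/(8\gamma+8)})$ of $a$. Letting $K\to\infty$, we
conclude that $M_\gamma\to\Gamma(\gamma+1)$ in probability. \qed

\end{document}
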